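\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmy}{Theorem}
\renewcommand{\thethmy}{\Alph{thmy}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Sn}{\mathfrak S}
\newcommand{\Gh}{\mathcal G_h}
\newcommand{\hs}{\widehat\sigma}
\newcommand{\word}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title[Permutation module decompositions in higher degrees]{Permutation module decompositions of the higher cohomology of regular semisimple Hessenberg varieties}
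\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cho, Hong and Lee decomposed the second cohomology of a regular semisimple Hessenberg variety into permutation modules generated by symmetrized Bia{\l}ynicki-Birula classes, and conjectured that their construction works in every degree. We prove that these classes generate $H^{2k}$ for every $k$. They give a permutation module decomposition whenever $k$ is less than twice the connectivity of the associated graph, or less than the size of each of its non-final maximal cliques. Both bounds are sharp, and the conjecture is false for every $k\ge2$. After correcting at most one class, we obtain a permutation module decomposition of $H^4$ for every Hessenberg function.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $S$ be a diagonal $n\times n$ matrix with distinct eigenvalues. Let $h\colon[n]\to[n]$ be a Hessenberg function, that is, a weakly increasing function with $h(i)\ge i$. The flags $V_\bullet$ in $\C^n$ with $SV_i\subset V_{h(i)}$ for all $i$ form the \emph{regular semisimple Hessenberg variety} $\Hess(S,h)$. It is smooth of dimension $N=\sum_i(h(i)-i)$ \cite{DPS}. We write $H^{2k}=H^{2k}(\Hess(S,h);\C)$. Tymoczko's dot action \cite{Tym} makes this space an $\Sn_n$-module. Its character is encoded by the chromatic quasisymmetric function of the graph $G_h$ on $[n]$ with edges $\{i,j\}$, $i<j\le h(i)$ \cite{SW,BC,GP}. As in \cite{CHL2}, we assume that $n\ge2$ and $h(i)>i$ for $i<n$, so that $G_h$ is connected.

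By a \emph{permutation module} we mean a module $M^\lambda$ induced from the trivial module of a Young subgroup. Hikita \cite{Hik} proved that the total cohomology is isomorphic to a sum of permutation modules, and a recent preprint \cite{OAI} proves this for each $H^{2k}$. These are statements about characters. Cho, Hong and Lee asked for a decomposition that comes from the geometry.

The closures of the Bia{\l}ynicki-Birula cells give a basis $\{\sigma_w\}_{w\in\Sn_n}$ of the cohomology. In \cite{CHL2}, a set $\Gh^k\subset\Sn_n$ is defined such that the classes $\sigma_w$, $w\in\Gh^k$, generate $H^{2k}$ as a module. Write $M(\sigma)$ for the submodule generated by a class $\sigma$.

\begin{conjecture}[{\cite[Conjecture~1.3]{CHL2}}]\label{conj:weak}
There are classes $\tau_w\in M(\sigma_w)$, $w\in\Gh^k$, such that each $M(\tau_w)$ is a permutation module and $H^{2k}=\bigoplus_wM(\tau_w)$.
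\end{conjecture}

The same paper proposes specific classes. Each $w\in\Gh^k$ determines an acyclic orientation of $G_h$, and the sources of this orientation determine a composition $K(w)$ of $n$; see Definition~\ref{def:K}. Put $\hs_w=\sum_{g\in\Sn_{K(w)}}g\cdot\sigma_w$.

\begin{conjecture}[{\cite[Conjecture~7.3]{CHL2}}]\label{conj:strong}
In Conjecture~\ref{conj:weak} one can take $\tau_w=\hs_w$.
\end{conjecture}

The main theorem of \cite{CHL2} is the case $k=1$ of both conjectures. They also hold for permutohedral varieties \cite{CHL1}, and Cho and Park \cite{CP} proved Conjecture~\ref{conj:weak} for lollipop graphs. To study general $h$ and $k$, we consider the homomorphism
\[
\varphi_k\colon\bigoplus_{w\in\Gh^k}M^{K(w)}\longrightarrow H^{2k}
\]
that sends the identity coset in $M^{K(w)}$ to $\hs_w$. Our first result is that the spanning assertion of Conjecture~\ref{conj:strong} always holds.

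\begin{thmy}[Theorem~\ref{thm:gen}]\label{A}
For every $h$ and $k$, we have $H^{2k}=\sum_{w\in\Gh^k}M(\hs_w)$. Moreover, the kernel of $\varphi_k$ has no irreducible constituent of hook shape.
\end{thmy}

Let $\kappa_h$ be the largest $\kappa<n$ such that $h(i)\ge\min(i+\kappa,n)$ for all $i$. This is the vertex connectivity of $G_h$. Let $\gamma_h$ be the least size of a maximal clique of $G_h$ not containing $n$, with $\gamma_h=\infty$ if $G_h$ is complete.

\begin{thmy}[Theorem~\ref{thm:range}]\label{B}
If $k<\max(2\kappa_h,\gamma_h)$, then $M(\hs_w)\cong M^{K(w)}$ for all $w\in\Gh^k$, and
\[
H^{2k}=\bigoplus_{w\in\Gh^k}M(\hs_w).
\]
\end{thmy}

Both $2\kappa_h$ and $\gamma_h$ are at least $2$, so either bound contains the main theorem of \cite{CHL2}. The closest earlier results in higher degrees determine $H^{2k}$ as a module for $k\le\kappa_h$ (Ayzenberg, Masuda and Sato \cite{AMS}), and for $k=\kappa+1$ when $h(i)=\min(i+\kappa,n)$ (Kiem and Lee \cite{KL}).

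For $k=2$ we need no hypothesis on $h$.

\begin{thmy}[Theorem~\ref{thm:H4}]\label{C}
Conjecture~\ref{conj:weak} holds for $k=2$ and every $h$. One can take $\tau_w=\hs_w$ for all $w$ unless $h(1)=2$ and $h(2)\ge4$. In that case it suffices to change one class.
\end{thmy}

Finally, the change in Theorem~\ref{C} cannot be avoided in general, and neither bound in Theorem~\ref{B} can be raised.

\begin{thmy}[Theorem~\ref{thm:counter}]\label{D}
For every $k\ge2$, Conjecture~\ref{conj:strong} fails in $H^{2k}$ for some $h$ with $\gamma_h=k$. If $k$ is even, it also fails for some $h$ with $2\kappa_h=k$.
\end{thmy}

Thus Conjecture~\ref{conj:strong} holds for all $h$ exactly when $k\le1$. We do not settle Conjecture~\ref{conj:weak} for general $h$ and $k\ge3$. Our proofs do not use \cite{Hik} or \cite{OAI}.

Section~\ref{sec:prelim} collects the known results that we need. In Section~\ref{sec:gen} we prove Theorem~\ref{A} using a lexicographic filtration. This reduces the injectivity of $\varphi_k$ to a comparison of two symmetric functions, which we study in Section~\ref{sec:char}. Theorems~\ref{B} and~\ref{C} are proved in Section~\ref{sec:dec}, and Theorem~\ref{D} in Section~\ref{sec:counter}. We end with a question.

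\section{Preliminaries}\label{sec:prelim}

\subsection{Words and acyclic orientations}
We write $a\sim b$ if $a$ and $b$ are adjacent in $G_h$, and $[a,b]=\{a,a+1,\dots,b\}$. If $a<b<c$ and $a\sim c$, then $a\sim b$ and $b\sim c$. A subset of $[n]$ is identified with the subgraph it induces. After increasing relabeling, this subgraph is again the graph of a Hessenberg function. Consecutive elements of a connected set $L$ are adjacent, and hence
\begin{equation}\label{eq:jump}
\text{every $x\notin L$ with $\min L<x<\max L$ has a smaller and a larger neighbor in $L$.}
\end{equation}

We record a permutation $w$ by the one-line notation of its \emph{inverse}: we put $w_i=w^{-1}(i)$ and write $w=\word{w_1w_2\cdots w_n}$. The letters of this word are vertices of $G_h$. Left multiplication by $s_i=(i\ \,i+1)$ exchanges the letters in positions $i$ and $i+1$.

The acyclic orientation $o_h(w)$ directs each edge from the earlier letter to the later one. Call an edge \emph{descending} if it is directed towards its smaller end, and let $\ell_h(w)$ be the number of descending edges. In this notation,
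\[
\Gh=\{w\mid w_{i+1}\le h(w_i)\text{ for all }i<n\},\qquad \Gh^k=\{w\in\Gh\mid\ell_h(w)=k\}.
\]

We denote the Bruhat order by $\le$ and the lexicographic order on words by $\preceq$. By the tableau criterion \cite[\S2.6]{BB}, $u\le v$ if and only if
\begin{equation}\label{eq:bruhat}
|\{i\le j\mid v_i<a\}|\le|\{i\le j\mid u_i<a\}|\quad\text{for all $j$ and $a$.}
\end{equation}
In particular, $u\le v$ implies $u\preceq v$.

\subsection{Bia{\l}ynicki-Birula classes and the dot action}
The diagonal torus $T$ acts on $\Hess(S,h)$ with fixed points $\Sn_n$. The tangent weights at $v$ are, up to sign, the $t_i-t_j$ with $v_i\sim v_j$. An equivariant class $f\in H_T^*$ is determined by its values $f(v)\in\C[t_1,\dots,t_n]$, and $H^*=H_T^*/(t_1,\dots,t_n)$. The dot action is given by $(g\cdot f)(v)=g(f(g^{-1}v))$.

The intersection $\Omega^\circ_{w,h}$ of $\Hess(S,h)$ with the opposite Schubert cell $B^-wB/B$ is an affine space of dimension $N-\ell_h(w)$ \cite{DPS}. Its closure $\Omega_{w,h}$ defines classes $\sigma_w^T\in H_T^{2\ell_h(w)}$ and $\sigma_w\in H^{2\ell_h(w)}$. These form bases over $\C[t_1,\dots,t_n]$ and $\C$, respectively.

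The value $\sigma_w^T(v)$ vanishes if $v\notin\Omega_{w,h}$, and in particular if $v\not\ge w$. If $v$ is a smooth point of $\Omega_{w,h}$, for instance $v=w$, then $\sigma_w^T(v)$ is the product of the normal weights at $v$.

\begin{proposition}[{\cite[Theorem~B]{CHL1}, \cite[Proposition~3.8]{CHL2}}]\label{prop:action}
Let $u\in\Sn_n$.
\begin{enumerate}
\item If $u_i\not\sim u_{i+1}$, then $s_i\cdot\sigma_u=\sigma_{s_iu}$.
\item If $u_i\sim u_{i+1}$ and $u_i<u_{i+1}$, then $s_i\cdot\sigma_u=\sigma_u$.
\item There is a unique $\bar u\in\Gh$ with $o_h(\bar u)=o_h(u)$. It satisfies $\bar u\ge u$ and $M(\sigma_u)=M(\sigma_{\bar u})$.
\end{enumerate}
\end{proposition}

\begin{definition}[{\cite[Definition~7.2]{CHL2}}]\label{def:K}
For $w\in\Gh$, cut the word of $w$ immediately before each source of $o_h(w)$. We call the resulting nonempty factors the \emph{blocks} of $w$. Their lengths form the composition $K(w)$. The Young subgroup $\Sn_{K(w)}$ permutes the positions within each block.
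\end{definition}

\subsection{Chromatic quasisymmetric functions}
Let $X_h(q)=\sum_cq^{\operatorname{asc}(c)}\prod_vx_{c(v)}$, where $c$ runs over the proper colorings of $G_h$ and $\operatorname{asc}(c)$ counts the edges $a<b$ with $c(a)<c(b)$. Write $\omega$ for the standard involution on symmetric functions, $e_\lambda$ for the elementary symmetric functions, and $S^\lambda$ for the irreducible modules of $\Sn_n$.

\begin{theorem}[\cite{BC,GP}]\label{thm:BC}
We have $\sum_k\ch(H^{2k})\,q^k=\omega X_h(q)$.
\end{theorem}

\begin{theorem}[\cite{SW}]\label{thm:SW}
We have $X_h(q)=q^NX_h(q^{-1})$. The coefficients of $q^ke_\lambda$ in $X_h(q)$, summed over the partitions $\lambda$ with $j$ parts, count the acyclic orientations of $G_h$ with $j$ sources and $k$ descending edges.
\end{theorem}

The second assertion is \cite[Theorem~5.3]{SW} with all edges reversed.

\section{Symmetrized module generators}\label{sec:gen}

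In this section we show that $\sigma_w$ is $\Sn_{K(w)}$-invariant modulo the generators that follow $w$ in the lexicographic order. Congruences of this kind were used for $k=1$ in \cite[Section~6]{CHL2}.

For a set $I\subset[n-1]$ with no two consecutive elements, put $\theta_I=\prod_{i\in I}(1-s_i)$.

\begin{lemma}\label{lem:sign}
The classes $\theta_I\sigma_v$, where $\ell_h(v)=k$ and $v_i>h(v_{i+1})$ for all $i\in I$, form a basis of $\theta_IH^{2k}$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:action}(1), $\theta_I\sigma_v$ is a signed sum of the basis elements indexed by the orbit of $v$ under the $s_i$, $i\in I$. These orbits are disjoint, so the classes are independent.

Taken over all $k$, the words $v$ correspond to the proper colorings that use $|I|$ given colors twice and $n-2|I|$ given colors once. Their number is $\langle\omega X_h(1),e_2^{|I|}e_1^{n-2|I|}\rangle$, which equals $\dim\theta_IH^*$ by Theorem~\ref{thm:BC}.
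\end{proof}

\begin{lemma}\label{lem:lex}
If $u_i\sim u_{i+1}$, then $(1-s_i)\sigma_u$ is a linear combination of classes $(1-s_i)\sigma_v$ with $\ell_h(v)=\ell_h(u)$ and $v_1\cdots v_i\succ u_1\cdots u_i$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:action}(2), we may assume $u_i>u_{i+1}$. The set $U=\{v\mid v\ge s_iu\}$ is then stable under left multiplication by $s_i$, by the lifting property \cite[\S2.2]{BB}. Hence $f=(1-s_i)\sigma_u^T$ vanishes outside $U$.

Expand $f$ in the basis $\{\sigma_v^T\}$. If $v$ is minimal among the indices that occur, then $f(v)\ne0$, so $v\in U$. Thus all indices that occur lie in $U$. By Lemma~\ref{lem:sign}, $(1-s_i)\sigma_u$ is a combination of classes $(1-s_i)\sigma_v$ of the same degree, with $v\in U$ and $v_i>h(v_{i+1})$.

For such a $v$ we have $v_1\cdots v_{i-1}\succeq u_1\cdots u_{i-1}$. If these two words are equal, then \eqref{eq:bruhat} for $s_iu\le v$, with $j=i+1$ and $a=u_{i+1}$, gives $v_{i+1}\ge u_{i+1}$. It follows that $v_i>h(u_{i+1})\ge u_i$.
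\end{proof}

\begin{lemma}\label{lem:blocks}
Let $w\in\Gh$. All letters preceding a source $a$ exceed $h(a)$. Every letter that is not a source has an earlier neighbor in its own block.
\end{lemma}

\begin{proof}
Suppose that none of $w_i,\dots,w_{j-1}$ is adjacent to $w_j$. We claim that they all exceed $h(w_j)$. Otherwise, let $w_l$ be the last one that does not. Then $h(w_l)<w_j\le w_{l+1}$, contradicting $w\in\Gh$. The case $i=1$ is the first assertion.

Now let $w_j$ lie in a block beginning at position $i<j$, and suppose it has no earlier neighbor there. Then $w_i>h(w_j)$, and the letters before $w_i$ are larger still. So $w_j$ is a source, a contradiction.
\end{proof}

For $w\in\Gh^k$, define
\[
F_w=\sum_{w'\in\Gh^k,\ w'\succ w}M(\sigma_{w'}),\qquad Q_w=\bigl(M(\sigma_w)+F_w\bigr)/F_w.
\]
By Proposition~\ref{prop:action}(3), the $Q_w$ are the successive quotients of a filtration of $H^{2k}$.

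\begin{theorem}\label{thm:gen}
For every $w\in\Gh^k$, the image of $\sigma_w$ in $Q_w$ is fixed by $\Sn_{K(w)}$. Consequently $\varphi_k$ is surjective and induces surjections $M^{K(w)}\to Q_w$. The kernels of these maps have no constituent of hook shape.
\end{theorem}

\begin{proof}
Let $w_j$ be a letter that is not a source, and let $i<j$ be maximal with $w_i\sim w_j$. Put $g=s_{i+1}\cdots s_{j-1}$, so that $u=gw$ is obtained by moving $w_j$ to position $i+1$. Proposition~\ref{prop:action}(1) gives $\sigma_u=g\cdot\sigma_w$.

The words $u$ and $w$ have the same first $i$ letters. So each $v$ in Lemma~\ref{lem:lex} satisfies $\bar v\succeq v\succ w$, and $(1-s_i)g\cdot\sigma_w\in F_w$. Therefore the transposition $g^{-1}s_ig=(i\ j)$ fixes $\sigma_w$ modulo $F_w$.

By Lemma~\ref{lem:blocks}, the pairs $\{i,j\}$ obtained in this way form a spanning tree on the positions of each block. The corresponding transpositions generate $\Sn_{K(w)}$. This proves the first assertion and shows that
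\[
\hs_w\equiv|\Sn_{K(w)}|\,\sigma_w\pmod{F_w}.
\]
The surjectivity of $\varphi_k$ follows by descending induction on $w$.

By Young's rule, $S^{(n-r,1^r)}$ has multiplicity $\binom{j-1}{r}$ in $M^\lambda$ when $\lambda$ has $j$ parts. The number of parts of $K(w)$ is the number of sources of $o_h(w)$. Hence, by Theorems~\ref{thm:BC} and~\ref{thm:SW}, each hook has the same multiplicity in $\bigoplus_wM^{K(w)}$ as in $H^{2k}\cong\bigoplus_wQ_w$. This proves the last assertion.
\end{proof}

\section{Comparison of characters}\label{sec:char}

Put $\Phi_h(q)=\sum_{w\in\Gh}q^{\ell_h(w)}e_{K(w)}$. Theorems~\ref{thm:BC} and~\ref{thm:gen} give
\begin{equation}\label{eq:kernel}
\sum_k\ch(\ker\varphi_k)\,q^k=\omega\bigl(\Phi_h(q)-X_h(q)\bigr).
\end{equation}
In this section we write $\Phi_h$ and $X_h$ as sums over the same index set and compare their terms.

Let $[j]_q=1+q+\dots+q^{j-1}$. For $L\subset[n]$, let $d_L(v)$ be the number of smaller neighbors of $v$ in $L$, and for nonempty $L$ put
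\[
\beta(L)=\prod_{v\in L\setminus\{\min L\}}[d_L(v)]_q.
\]
This polynomial has constant term $1$ if $L$ is connected, and is zero otherwise. For disjoint sets $L_1,\dots,L_p$, let $\inv(L_1,\dots,L_p)$ count the edges whose larger end lies in some $L_i$ and whose smaller end lies in some $L_j$ with $j>i$.

The next lemma is a refinement of the formula in \cite{SW} for the coefficient of $e_n$ in $X_h$. We include a proof.

\begin{lemma}\label{lem:source}
Consider the acyclic orientations of $L$ whose only source is the $j$th smallest element of $L$. Their generating function by the number of descending edges is $q^{j-1}\beta(L)$.
\end{lemma}

\begin{proof}
We use induction on $|L|$. If $j<|L|$, delete $v=\max L$. Its neighbors form a clique, which any acyclic orientation orders linearly. The vertex $v$ can be reinserted anywhere in this order except first, and doing so does not change the sources. This contributes the factor $[d_L(v)]_q$.

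If $j=|L|$, delete the smallest vertex repeatedly instead. The same argument gives $\prod_{v\ne\max L}q[d_L^+(v)]_q$, where $d_L^+(v)$ counts the larger neighbors of $v$ in $L$. The multisets $\{d_L(v)\}$ and $\{d_L^+(v)\}$ coincide, since each lists the roots of the chromatic polynomial of $L$.
\end{proof}

Define symmetric functions $\rho_j$, $j\ge1$, by
\begin{equation}\label{eq:rho}
[j]_q\,e_j=\sum_{i=0}^{j-1}q^ie_i\,\rho_{j-i}.
\end{equation}
Then $\rho_1=e_1$ and $\rho_j\equiv e_j\pmod q$. We use a formula of Abreu and Nigro in the following form.

\begin{theorem}[{\cite[Theorem~1.1]{AN}}]\label{thm:AN}
We have
\begin{equation}\label{eq:AN}
X_h(q)=\sum q^{\inv(B_1,\dots,B_s)}\prod_{j=1}^s\beta(B_j)\rho_{|B_j|},
\end{equation}
where the sum is over the set partitions of $[n]$, ordered so that $\min B_1>\dots>\min B_s$.
\end{theorem}

In \cite{AN}, $\omega X_h$ is a sum over the permutations $\pi$ with $\pi(i)\le h(i)$. The cycles are listed by increasing minima, and $q^{j-1}\omega\rho_j(q^{-1})$ appears in place of $\rho_j$. The cycles on a set $B$, read from $\min B$, correspond to the orientations in Lemma~\ref{lem:source} with $j=1$, so they contribute $\beta(B)$. The identity $X_h(q)=q^NX_h(q^{-1})$ then gives \eqref{eq:AN}.

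\begin{definition}
An ordered set partition $\mathbf L=(L_1,\dots,L_p)$ of $[n]$ is \emph{separated} if each $L_i$ is connected and $h(\min L_i)<\min L_{i-1}$ for $i\ge2$. For such a partition, put
\[
r_1=|L_1|,\qquad r_i=|\{v\in L_i\mid h(v)<\min L_{i-1}\}|\quad(i\ge2).
\]
For nonempty $L\subset[n]$, put $m(L)=|\{v\in L\mid v\le h(\min L)\}|$. Let $\Psi(L)$ be the sum in \eqref{eq:AN}, taken over those set partitions of $L$ in which every part has minimum at most $h(\min L)$.
\end{definition}

\begin{proposition}\label{prop:two}
With both sums over the separated partitions, we have
\[
\Phi_h(q)=\sum_{\mathbf L}q^{\inv\mathbf L}\prod_i[r_i]_q\,\beta(L_i)\,e_{|L_i|},
\qquad
X_h(q)=\sum_{\mathbf L}q^{\inv\mathbf L}\prod_i\Psi(L_i).
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:blocks}, the letter sets of the blocks of $w\in\Gh$ form a separated partition. The orientation induced on $L_i$ has a single source, which is among the $r_i$ smallest elements of $L_i$. Conversely, given such orientations, take the words attached to them by Proposition~\ref{prop:action}(3). Their concatenation lies in $\Gh$ and has these words as its blocks. The first formula now follows from Lemma~\ref{lem:source}.

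For the second, group the parts of a set partition in \eqref{eq:AN}. The last group consists of the parts with minimum at most $h(1)$. If $a$ is the least vertex not yet used, the preceding group consists of the remaining parts with minimum at most $h(a)$, and so on. In a nonzero term every part is connected, and the minima within a group form a clique. So the unions of the groups form a separated partition, and summing within each group gives $\Psi(L_i)$.
\end{proof}

\begin{lemma}\label{lem:psi}
Let $L$ be connected, with $l=|L|$ and $m=m(L)$. Then
\[
\Psi(L)\equiv[m]_q\,\beta(L)\,e_l\pmod{q^m},
\]
and the two sides are equal if $L$ is a clique. If $m=2<l$, then
\[
\Psi(L)\equiv[l]_q\,\beta(L)\,e_l-q^2e_2e_{l-2}\pmod{q^3}.
\]
\end{lemma}

\begin{proof}
We may assume that $L=[n]$, so $l=n$ and $m=h(1)$. If $m=n$, then $\Psi(L)=X_h=[n]_q!\,e_n$, as required. Suppose $m<n$.

Let $A$ be the complement of the part containing $1$. Then
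\begin{equation}\label{eq:A}
\Psi(L)=\sum_{A\subset[2,n]}q^{\inv(A,A^c)}\beta(A^c)\,\rho_{n-|A|}\,\Psi'(A),
\end{equation}
where $\Psi'(A)$ is the sum in \eqref{eq:AN} over the set partitions of $A$ with all minima at most $m$.

If $m=2$, only $A=\varnothing$ and $A=[2,n]$ contribute. Then $\Psi(L)=\beta(L)(\rho_n+qe_1\rho_{n-1})$, and \eqref{eq:rho} gives the last assertion. We prove the first assertion in three steps.

\smallskip\noindent\textbf{Step 1.}
Put $A_0=A\cap[m]$, $f_j=e_j\rho_{n-j}$ and
\[
\wt(A)=q^{\inv(A,A^c)}\beta(A^c)\,[\,|A_0|\,]_q!\prod_{v\in A\setminus A_0}[d_A(v)]_q.
\]
We sum $\wt(A)$ over the choices $v\in A$ and $v\notin A$ for $v=n,n-1,\dots,m+1$ in turn. Each $v$ contributes $q^{d_{A^c}(v)}[d_A(v)]_q+[d_{A^c}(v)]_q=[d_L(v)]_q$. The remaining sum over the $i$-element sets $A_0\subset[2,m]$ is $q^i\binom{m-1}{i}_q[m-1-i]_q!\,[i]_q!$. Therefore $\sum_{|A_0|=i}\wt(A)=q^i\beta(L)$ for $0\le i<m$. By \eqref{eq:rho},
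\begin{equation}\label{eq:main}
\sum_A\wt(A)f_{|A_0|}\equiv[m]_q\,\beta(L)\,e_n\pmod{q^m}.
\end{equation}

\smallskip\noindent\textbf{Step 2.}
If $A=A_0$, then $A$ is a clique or is empty, and its term in \eqref{eq:A} is exactly $\wt(A)f_{|A|}$.

If $A\ne A_0$, then both its term and $\wt(A)$ vanish unless $A_0\ne\varnothing$ and $A$, $A^c$ are connected. Assume these conditions. The vertex $1$ has $|A_0|$ neighbors in $A$. Each vertex of $[2,m]\setminus A_0$ has a larger neighbor in $A$, either in the clique $[m]$ or by \eqref{eq:jump}. Thus $\inv(A,A^c)\ge m-1$. Call $A$ \emph{extremal} if equality holds.

Since $A$ is connected, $\Psi'(A)\equiv e_{|A|}\pmod q$. Put $g_j=e_je_{n-j}$. Modulo $q^m$, the difference between \eqref{eq:A} and \eqref{eq:main} is therefore
\begin{equation}\label{eq:extremal}
q^{m-1}\sum_{A\text{ extremal}}\bigl(g_{|A|}-g_{|A_0|}\bigr).
\end{equation}

\smallskip\noindent\textbf{Step 3.}
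We show that \eqref{eq:extremal} is zero. A set $A$ as in Step~2 is extremal if and only if each vertex of $[2,m]\setminus A_0$ has exactly one larger neighbor in $A$, and each vertex of $A^c$ above $m$ has none. By \eqref{eq:jump}, this forces $A\setminus A_0=[m+1,z]$ for some $z$.

Let $b\ge2$ be the least neighbor of $m+1$, let $y=\max A_0$, and let $i=|A_0|$. Since $A$ is connected, $y\ge b$. A vertex of $[2,y]\setminus A_0$ is adjacent to $y$. So it must be less than $b$ and greater than all other elements of $A_0$. Hence
\[
A_0=[2,i]\cup\{y\},\qquad y=\max(b,i+1).
\]

If $y<m$ and $h(m)\ge m+2$, then the condition on the vertex $m$ forces $z=m+1$. Otherwise $z=n$. Indeed, if $z<n$, then $z+1$ has a neighbor $x\le m$ in the connected set $A^c$. As $x\ge b$, we get $x>y$, so $y<m$ and $h(m)\ge m+2$.

Conversely, each of the sets just described is extremal. So there is exactly one extremal set for each $i\in[m-1]$. For this set, $g_{|A|}=g_{i+1}$ in the first case and $g_{|A|}=g_{n-m+i}=g_{m-i}$ in the second.

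If $b=m$ or $h(m)=m+1$, the second case occurs for all $i$. Otherwise the first case occurs for $i\le m-2$ and the second for $i=m-1$. In both situations the terms $g_{|A|}$ are a rearrangement of $g_1,\dots,g_{m-1}$, so \eqref{eq:extremal} vanishes.
\end{proof}

\begin{proposition}\label{prop:gamma}
The coefficients of $q^k$ in $\Phi_h$ and $X_h$ agree for $k<\gamma_h$.
\end{proposition}

\begin{proof}
Fix a separated partition $\mathbf L$. Write $\iota=\inv\mathbf L$, $a_i=\min L_i$ and $m_i=m(L_i)$. We claim the following.
\begin{enumerate}
\item[(a)] If $L_i$ is not a clique, then $\iota+m_i\ge\gamma_h$.
\item[(b)] If $r_i<|L_i|$, then $\iota+r_i\ge\gamma_h$.
\end{enumerate}

In both cases $h(a_i)<n$. So the maximal clique $C$ with largest vertex $h(a_i)$ has at least $\gamma_h$ vertices. It contains $a_i$ and is disjoint from $L_1,\dots,L_{i-1}$. Call a vertex \emph{marked} if it is the smaller end of an edge counted by $\iota$. There are at most $\iota$ marked vertices. Any $x\in C\setminus L_i$ with $x<\max L_i$ is marked: use the edge $\{x,a_i\}$ if $x<a_i$, and \eqref{eq:jump} otherwise.

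In case (a), we have $\max L_i>\max C$ and $|C\cap L_i|=m_i$, which proves the claim. In case (b), we have $i\ge2$ and $h(\max L_i)\ge a_{i-1}$. Let $x\in C$. If $h(x)\ge a_{i-1}$, then $x\sim a_{i-1}$, so $x$ is marked. Otherwise $x<\max L_i$, so $x$ is marked or is counted by $r_i$. This proves (b).

If $r_i>m_i$ then (a) applies, and if $r_i<m_i$ then (b) applies. Thus $q^\iota[r_i]_q$ and $q^\iota[m_i]_q$ agree in degrees below $\gamma_h$. By (a) and Lemma~\ref{lem:psi}, so do $q^\iota\Psi(L_i)$ and $q^\iota[m_i]_q\beta(L_i)e_{|L_i|}$. Hence the two sums in Proposition~\ref{prop:two} agree term by term in these degrees.
\end{proof}

\begin{proposition}\label{prop:q2}
The coefficient of $q^2$ in $\Phi_h-X_h$ is $e_2e_{n-2}-e_1e_{n-1}$ if $h(1)=2$ and $h(2)\ge4$, and is zero otherwise.
\end{proposition}

\begin{proof}
We may assume $n\ge3$. We subtract the formulas of Proposition~\ref{prop:two} modulo $q^3$. By Lemma~\ref{lem:psi}, the partition with one part contributes $q^2e_2e_{n-2}$ if $h(1)=2$, and nothing otherwise.

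Let $\mathbf L$ have $p\ge2$ parts. The minimum of each part except the last has a smaller neighbor in a later part, so $\inv\mathbf L\ge p-1$. Moreover $m(L_i)\ge2$ unless $L_i$ is a singleton. By Lemma~\ref{lem:psi}, we may therefore replace each $\Psi(L_i)$ by $[m(L_i)]_q\beta(L_i)e_{|L_i|}$. It follows that $\mathbf L$ contributes only if $p=2$, $\inv\mathbf L=1$ and $r_2=1<m(L_2)$.

In this case $c=\min L_1$ has exactly one smaller neighbor, so $r_2=c-2$. Thus $c=3$, $h(1)=2$ and $m(L_2)=2$. By \eqref{eq:jump}, $L_1$ is an interval. If $h(2)\ge4$, then $\inv\mathbf L=1$ forces $L_1=\{3\}$. If $h(2)=3$, then the connectedness of $L_2$ forces $L_1=[3,n]$. The contributions are $-q^2e_1e_{n-1}$ and $-q^2e_2e_{n-2}$, respectively.
\end{proof}

\section{Permutation module decompositions}\label{sec:dec}

Throughout this section, $\theta=(1-s_1)(1-s_3)$ when $n\ge4$. By Young's rule, $\theta S^\lambda\ne0$ whenever $\lambda$ is not a hook.

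\begin{theorem}\label{thm:range}
If $k<\max(2\kappa_h,\gamma_h)$, then $\varphi_k$ is an isomorphism.
\end{theorem}

\begin{proof}
For $k<\gamma_h$, this follows from Theorem~\ref{thm:gen}, \eqref{eq:kernel} and Proposition~\ref{prop:gamma}.

Let $\kappa=\kappa_h$ and suppose $k\le2\kappa-1$. Since $\varphi_k$ is surjective and its kernel contains no hook, we may assume $n\ge4$, and it suffices to prove
\begin{equation}\label{eq:count}
\dim\theta H^{2k}\ge\sum_{w\in\Gh^k}\dim\theta M^{K(w)}.
\end{equation}

Let $w\in\Gh^k$. By Lemma~\ref{lem:blocks}, a letter $c$ outside the last block exceeds $h(1)$. So $c\ge\kappa+2$, and $c$ is adjacent to $c-1,\dots,c-\kappa$. The least letter of each block other than the last thus starts at least $\kappa$ descending edges. Hence $w$ has at most two blocks. The space $\theta M^{K(w)}$ is then zero unless $K(w)=(p,n-p)$ with $2\le p\le n-2$, in which case its dimension is $\binom{n-4}{p-2}$.

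In that case, let $c_1<\dots<c_p$ be the letters of the first block, and let $L$ be the letter set of the second. Then $L$ is connected and contains $1$ and $2$. There are at least $\kappa$ descending edges from $c_1$ to $L$, and at least $\kappa-1$ from $c_2$ to $L$. Therefore $k=2\kappa-1$, both bounds are attained, and there are no other descending edges. This has three consequences.
\begin{itemize}
\item Both blocks are increasing words.
\item The letter $c_2\ge\kappa+3$ has exactly $\kappa$ smaller neighbors, so $c_2>h(2)$.
\item The letters $c_3,\dots,c_p$ have no smaller neighbor in $L$. By \eqref{eq:jump} they exceed $\max L$, so they have no neighbor in $L$ at all.
\end{itemize}

Consider the words that begin with $c_1,1,c_2,2$ and continue with a shuffle of $c_3\cdots c_p$ and the rest of the second block. There are $\binom{n-4}{p-2}$ of them, and they all have the orientation $o_h(w)$. Each indexes a basis element of $\theta H^{2k}$ in Lemma~\ref{lem:sign}. Different $w$ give different words, which proves \eqref{eq:count}.
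\end{proof}

\begin{corollary}
Conjecture~\ref{conj:strong} also holds for $k\ge N-2\kappa_h+2$.
\end{corollary}

\begin{proof}
By Theorems~\ref{thm:BC} and~\ref{thm:SW}, $H^{2k}\cong H^{2(N-k)}$. Since $N-k\le2\kappa_h-2$, the preceding proof shows that only $S^{(n)}$ and $S^{(n-1,1)}$ occur in this module. By Theorem~\ref{thm:gen}, $\varphi_k$ is injective on the hook constituents. So every $K(w)$, $w\in\Gh^k$, has at most two parts, each $M(\hs_w)$ is isomorphic to $M^{(n)}$ or $M^{(n-1,1)}$, and their sum is direct.
\end{proof}

We turn to $H^4$. When $h(1)=2$ and $h(2)\ge4$, define $w^*\in\Gh^2$ by
\[
w^*=\begin{cases}
\word{3\,4\cdots n\,1\,2}&\text{if }h(2)=4,\\
\word{3\,4\,1\,2\,5\cdots n}&\text{if }h(2)\ge5.
\end{cases}
\]
In both cases $M^{K(w^*)}\cong M^{(n-2,2)}\cong M^{(n-1,1)}\oplus S^{(n-2,2)}$. Let $\tau_{w^*}$ be $\hs_{w^*}$ minus its isotypic component of type $(n-2,2)$. In all other cases, put $\tau_w=\hs_w$ for $w\in\Gh^2$.

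\begin{theorem}\label{thm:H4}
For every $h$, we have $H^4=\bigoplus_{w\in\Gh^2}M(\tau_w)$. Here $M(\tau_{w^*})\cong M^{(n-1,1)}$ when $w^*$ is defined, and $M(\tau_w)\cong M^{K(w)}$ for all other $w$.
\end{theorem}

\begin{proof}
By \eqref{eq:kernel} and Proposition~\ref{prop:q2}, $\varphi_2$ is an isomorphism unless $h(1)=2$ and $h(2)\ge4$. Assume that these conditions hold. Then $\ker\varphi_2\cong S^{(n-2,2)}$.

We claim that $\theta H^4\subset F_{w^*}$. By Lemma~\ref{lem:sign}, it is enough to show that $\bar v\succ w^*$ whenever $v_1>h(v_2)$ and $v_3>h(v_4)$. This is clear if $v_1\ge4$. Otherwise $v_1=3$ and $v_2=1$, so $v_4\ge2$ and $v_3\ge5$. Exchanging $v_2$ and $v_3$ preserves the orientation and gives a word beginning with $3,v_3$. Hence again $\bar v\succ w^*$.

It follows that $\theta Q_{w^*}=0$, so $Q_{w^*}$ does not contain $S^{(n-2,2)}$. Thus $\tau_{w^*}\equiv\hs_{w^*}$ modulo $F_{w^*}$. Each $\tau_w$ therefore generates $Q_w$, and $H^4=\sum_wM(\tau_w)$.

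The module $M(\tau_{w^*})$ is a quotient of $M^{(n-1,1)}$, and each other $M(\tau_w)$ is a quotient of $M^{K(w)}$. Since $\ker\varphi_2\cong S^{(n-2,2)}$, the dimensions of these permutation modules add up to $\dim H^4$. So all the quotient maps are isomorphisms and the sum is direct.
\end{proof}

\section{Counterexamples}\label{sec:counter}

A nonzero kernel of $\varphi_k$ does not by itself contradict Conjecture~\ref{conj:strong}, since $M(\hs_w)$ may be a smaller permutation module than $M^{K(w)}$. This happens for $h=(2,4,4,4)$; see \cite[Section~3]{CHL2}. We show instead that two of the modules $M(\hs_w)$ can intersect.

Fix $p\ge2$ and $\kappa\ge1$. Put $n=2p+\kappa$ and $m=p+\kappa-1$, and define
\[
h(i)=m\quad(i<p),\qquad h(p)=n-1,\qquad h(i)=n\quad(i>p).
\]
Consider the permutations
\[
u=\word{m+1,\dots,n-2,\ n-1,\ 1,\dots,m,\ n},\qquad
v=\word{m+1,\dots,n-2,\ n,\ 1,\dots,m,\ n-1}.
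\]
In each word, exactly $p$ letters precede the letter $1$. Counting descending edges gives $\ell_h(u)=\ell_h(v)=p\kappa$.

We have $v\in\Gh$. Moreover $\bar u=u$ if $\kappa\ge2$, and $\bar u=\word{p+1,\dots,n,1,\dots,p}$ if $\kappa=1$. So $\bar u$ and $v$ are distinct elements of $\Gh^{p\kappa}$.

\begin{theorem}\label{thm:counter}
We have $M(\hs_{\bar u})\cap M(\hs_v)\ne0$. Hence Conjecture~\ref{conj:strong} fails for $k=p\kappa$.
\end{theorem}

If $\kappa=1$, then $\gamma_h=p$. If $p=2$, then $\kappa_h=\kappa$. These two cases give Theorem~\ref{D}.

\begin{proof}
The blocks of $\bar u$ and $v$ are increasing. By Proposition~\ref{prop:action}, $M(\hs_{\bar u})=M(\sigma_u)$ and $M(\hs_v)=M(\sigma_v)$. Put
\[
\theta=\prod_{i=1}^p\bigl(1-(i\ \,p+i)\bigr).
\]
We show that $\theta H^{2p\kappa}$ is a line and that $\theta\sigma_u$ and $\theta\sigma_v$ are both nonzero. The line then lies in both modules.

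\smallskip\noindent\textbf{Step 1.}
\emph{We have $\theta H^{2k}=0$ for $k<p\kappa$, and $\dim\theta H^{2p\kappa}=1$.}

The element $\theta$ is conjugate to $\theta_{\{1,3,\dots,2p-1\}}$. By Lemma~\ref{lem:sign}, we must count the words that begin with $p$ non-adjacent pairs, each written in decreasing order. The smaller letters of the pairs must be $1,\dots,p$. The letter $p$ is paired with $n$, and the others are paired with all but one letter $c$ of $[m+1,n-1]$.

There are $p(\kappa-1)$ descending edges from the larger letters of the pairs to $[p+1,m]$, and one from $n$ to $c$. Each of the $p-1$ paired letters of $[m+1,n-1]$ either precedes $p$ or follows $n$, which gives one more descending edge. So there are at least $p\kappa$ in total.

Equality holds exactly when each of $[p]$, $[m+1,n-1]$ and $[p+1,m]\cup\{c\}$ appears in increasing order. Exactly one word has this property.

\smallskip\noindent\textbf{Step 2.}
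\emph{The point $v$ is a smooth point of both $\Omega_{u,h}$ and $\Omega_{v,h}$.}

Only $\Omega_{u,h}$ needs an argument. Let $E\subset\C^n$ be the span of the last $m+1$ coordinate vectors. Both $\Omega_{u,h}$ and $\Omega_{v,h}$ lie in $\{V_m\subset E\}$. Define
\[
Z=\{V_\bullet\mid SV_p\subset V_m\subset E\}\subset\Hess(S,h).
\]
Forgetting the subspaces above $V_m$ makes $Z$ a full flag bundle over a regular semisimple Hessenberg variety of codimension $p$ in the flag variety of $E$. So $Z$ is smooth of pure dimension $\binom{m+1}2-p+\binom{p+1}2$. This number equals $N-p\kappa$.

Let $h'$ be obtained from $h$ by lowering $h(p)$ to $m$. (The results of \cite{DPS} also apply when $G_{h'}$ is disconnected.) The edges removed from $G_h$ are all descending in $o_h(u)$. Hence the affine spaces $\Omega^\circ_{u,h'}\subset\Omega^\circ_{u,h}$ have the same dimension, and they coincide.

Thus $\Omega^\circ_{u,h}\subset Z$, and by dimension $\Omega_{u,h}$ is a connected component of $Z$. It contains $v$, because $u$ and $v$ lie in the same fiber of the flag bundle.

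\smallskip\noindent\textbf{Step 3.}
\emph{We have $\theta\sigma_x\ne0$ for $x\in\{u,v\}$.}

Let $W$ be the group generated by the transpositions $(i\ \,p+i)$, and let
\[
R=\C[t_1,\dots,t_n]/(t_i-t_{p+i}\mid1\le i\le p).
\]
Then $R$ is a domain on which $W$ acts trivially.

The fixed points in $\{V_m\subset E\}$ are the words whose first $p$ letters exceed $m$. So $\sigma_x^T(g^{-1}v)=0$ for all $g\ne1$ in $W$, and $(\theta\sigma_x^T)(v)=\sigma_x^T(v)$. By Step~2, this value is a product of tangent weights at $v$. Since $v_i\not\sim v_{p+i}$ for $i\le p$, none of these weights vanishes in $R$. Hence $\theta\sigma_x^T$ has nonzero image in $R\otimes_{\C[t_1,\dots,t_n]}H_T^*$.

A graded $\Sn_n$-equivariant splitting of $H_T^*\to H^*$ identifies this module with $R\otimes_\C H^*$. The image of $\theta\sigma_x^T$ lies in the part of $R\otimes\theta H^*$ of cohomological degree $2p\kappa$. By Step~1, that part is $1\otimes\theta H^{2p\kappa}$. The image is therefore $1\otimes\theta\sigma_x$, and so $\theta\sigma_x\ne0$.
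\end{proof}

\begin{example}
Take $p=2$ and $\kappa=1$, so that $h=(2,4,5,5,5)$. In the usual one-line notation, $\bar u=45123$ and $v=34152$. The module $H^4$ contains a single copy of $S^{(3,2)}$, and this copy lies in both $M(\hs_{45123})$ and $M(\hs_{34152})$. Here $\bar u=w^*$, and Theorem~\ref{thm:H4} restores directness by removing the copy from the first module.
\end{example}

\section{Concluding remarks}

The counterexamples above concern the particular classes $\hs_w$ and leave Conjecture~\ref{conj:weak} open. For every $h$ and $k$, Theorem~\ref{thm:gen} gives surjections $M(\hs_w)\to Q_w$. Splitting them yields a decomposition
\[
H^{2k}=\bigoplus_{w\in\Gh^k}M(\tau_w),\qquad \tau_w\in M(\hs_w),\quad M(\tau_w)\cong Q_w.
\]
Each summand is a quotient of $M^{K(w)}$ that retains all its hook constituents. So Conjecture~\ref{conj:weak} would follow from a positive answer to the following question.

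\begin{question}
Is $Q_w$ a permutation module for every $w\in\Gh$?
\end{question}

The proofs in Section~\ref{sec:dec} show that it is when $\ell_h(w)<\max(3,2\kappa_h,\gamma_h)$. We do not know the answer in general.

\end{document}
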